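\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\lra{\longrightarrow}
\def\Z{\mathbb Z}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\bbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Resultants and Khovanov's lifting of the integral Cartan subalgebra
for quantum $\mathfrak{sl}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
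\maketitle

\begin{abstract}
We give an elementary proof of Khovanov's categorification of a lifting of the
integral Cartan subalgebra for quantum $\mathfrak{sl}(2)$, together with the
underlying decomposition of equivariant bundles, by dividing symmetric
polynomials by the resultant.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Khovanov~\cite{Kh1}. That
theorem concerns a graded $\Z[q,q^{-1}]$-algebra $R$ which has Lusztig's
integral Cartan subalgebra for quantum $\mathfrak{sl}(2)$ as a quotient. Its
generators $K_{c,n}$ and defining relations are recalled in
Section~\ref{sec_ring}.

Let $\PP^n$ be the projective space of binary forms of degree $n$ over a field
$\kk$, with $G=\Gm$ acting on the homogeneous coordinates with weights
$-n,2-n,\dots,n$. Write $K_G(\PP^n)$ for the Grothendieck group of equivariant
coherent sheaves. Multiplication of forms gives finite maps
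\[
f_{n,m}:\PP^n\times\PP^m\lra\PP^{n+m},
\]
and pushforward along these maps makes the sum of the groups $K_G(\PP^n)$ into
a ring.

\begin{thm}[{\cite[Theorem 1.1]{Kh1}}]\label{thm_main}
The assignment $K_{c,n}\mapsto[\mcO_{\PP^n}(-c)]$, for $n\ge0$ and $c\in\Z$,
defines an isomorphism of graded $\Z[q,q^{-1}]$-algebras
\[
R\ \cong\ \bigoplus_{n\ge0}K_G(\PP^n).
\]
\end{thm}

The work lies in computing the pushforward of $\mcO(-c)\boxtimes\mcO(-b)$. We
do this by finding the minimal generators of its graded module of sections. In
each degree, the dual of the space of generators is a space of symmetric
polynomials, in two groups of variables, that vanish at $x_1=y_1$. Division by
the resultant $\prod(x_i-y_j)$ shows that its character is a product of two
quantum binomials, and these products are the structure constants of $R$
(Proposition~\ref{prop_generators}). There are $\binom{n+m}{m}$ generators in
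total, which leaves no room for relations (Proposition~\ref{prop_free}). So the
pushforward splits into line bundles with the required multiplicities
(Theorem~\ref{thm_pushforward}), and Theorem~\ref{thm_main} follows.

\vspace{0.07in}

The proof in~\cite{Kh1} obtains the same splitting in several stages. Miracle
flatness shows that the pushforward is a bundle, and Horrocks' criterion splits
it. The Harder--Narasimhan filtration and a vanishing of Ext groups make the
splitting equivariant. The multiplicities are then read off from a quoted
$q$-binomial summation, a form of the $q$-Pfaff--Saalsch\"utz identity. A second
route, indicated for the nonequivariant case in~\cite[Remark 3.11]{Kh1}, rests
on the theorem of Raicu and Sam~\cite[Section 3]{RS} that identifies the
pushforward with a twisted exterior power of a Schwarzenberger bundle. We use
none of these results. The only summation formula we need is Vandermonde's
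convolution for ordinary binomials, and the $q$-Pfaff--Saalsch\"utz identity
comes out as a consequence (Remark~\ref{rmk_saal}).

\vspace{0.07in}

The multiplication rule of $R$ comes from the work of Guti\'errez, Mart\'inez,
Szwej and Wildon~\cite{GMSW1} on Lusztig's integral form. Khovanov~\cite{Kh2}
has since used Theorem~\ref{thm_main} to categorify that form itself.

Describing the dual of a quotient ring by symmetric polynomials that vanish on
diagonals is an idea of Feigin and Stoyanovsky~\cite{SF}. The closest versions
known to us treat arc spaces of quadratic monomial ideals,
see~\cite[Proposition 3.4]{DFR} and~\cite[Section 2.3]{DFMM}.
Proposition~\ref{prop_generators} is that computation for the equation
$\alpha\beta=0$, with polynomials of bounded degree in place of power series.
The ideal that appears is the generic Gaussian ideal of~\cite{CVV}. Symmetric
polynomials of bounded degree serve as models of $\mathrm{SL}_2$-modules
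in~\cite{GMSW2}, and freeness is deduced from generation and a dimension count,
in rank one, in~\cite[Section 2.1]{RS}. Our contribution is the observation
that these elementary tools suffice to prove Theorem~\ref{thm_main} and its
lift to bundles.

\section{Ring \texorpdfstring{$R$}{R} and quantum binomials}
\label{sec_ring}

{\bf Ring $R$.} For integers $0\le k\le a$ let
\[
[a]=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad [a]!=[1][2]\cdots[a],\qquad
\bbinom{a}{k}=\frac{[a]!}{[k]!\,[a-k]!}.
\]
For $a\ge0$ and any other integer $k$ the binomial is zero.
Following~\cite{Kh1}, let $R$ be the commutative $\Z[q,q^{-1}]$-algebra with
generators $K_{c,n}$ of degree $n$, where $n\ge0$ and $c\in\Z$, subject to
$K_{c,0}=1$ and
\begin{gather}
\sum_{k=0}^{n+1}(-1)^k\bbinom{n+1}{k}K_{c+k,n}=0
\qquad(n\ge0,\ c\in\Z),\label{eq_linear}\\
K_{c,n}K_{b,m}=\sum_{k}\bbinom{n-c+b}{k-c}\bbinom{m-b+c}{k-b}K_{k,n+m}
\qquad(0\le c\le n,\ 0\le b\le m).\label{eq_product}
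\end{gather}

\vspace{0.07in}

{\bf Characters.} A representation of $G$ is a vector space $U=\bigoplus_w U^w$
graded by integer \emph{weights}. When $U$ is finite-dimensional, its character
is $\ch U=\sum_w q^w\dim U^w$.

Let $\Lambda(r,d)$ be the space of symmetric polynomials over $\kk$ in $r$
variables, of degree at most $d$ in each variable. Give its homogeneous elements
of total degree $e$ the weight $2e-rd$. Then
\begin{equation}\label{eq_box}
\ch\Lambda(r,d)=\bbinom{r+d}{r}\qquad(r\ge0,\ r+d\ge0).
\end{equation}
Indeed, for $d\ge0$ the monomial symmetric polynomials form a basis indexed by
partitions in an $r\times d$ box, and \eqref{eq_box} is the usual description of
a Gaussian binomial by such partitions. For $d<0$ we have $r>0$, and both sides
vanish.

\section{Graded modules and symmetric polynomials}
\label{sec_modules}

Fix $n,m\ge0$ and put $N=n+m$. Consider the polynomial rings
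\[
A=\kk[\alpha_0,\dots,\alpha_n],\qquad
B=\kk[\beta_0,\dots,\beta_m],\qquad
C=\kk[\gamma_0,\dots,\gamma_N].
\]
The variables $\alpha_i,\beta_i,\gamma_i$ have degree one and weights $2i-n$,
$2i-m$, $2i-N$, respectively. Subscripts on rings and modules refer to the
degree. Write $\alpha(z)=\sum_i\alpha_iz^i$, and similarly $\beta(z)$ and
$\gamma(z)$. Comparing coefficients of $z$ in
\begin{equation}\label{eq_gamma}
\gamma(z)\longmapsto\alpha(z)\beta(z)
\end{equation}
defines a weight-preserving homomorphism $C\to A\otimes B$.

\subsection{Division by the resultant}

Let $I\subset A\otimes B$ be the ideal generated by the coefficients of
$\alpha(z)\beta(z)$, and let
\[
Q_{r,s}=(A_r\otimes B_s)/I_{r,s}
\]
be the component of bidegree $(r,s)$ of the quotient ring.

\begin{prop}\label{prop_generators}
If $r,s\ge0$ and $-n\le r-s\le m$, then
\[
\ch Q_{r,s}=\bbinom{n+r-s}{r}\bbinom{m+s-r}{s}.
\]
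\end{prop}

\begin{proof}
To a linear functional $\phi$ on $A_r\otimes B_s$ attach the polynomial
\[
F_\phi=\phi\bigl(\alpha(x_1)\cdots\alpha(x_r)\,\beta(y_1)\cdots\beta(y_s)\bigr),
\]
where $\phi$ is applied to each coefficient. The coefficient of
$x_1^{i_1}\cdots x_r^{i_r}y_1^{j_1}\cdots y_s^{j_s}$ in $F_\phi$ is the value of
$\phi$ on the monomial
$\alpha_{i_1}\cdots\alpha_{i_r}\beta_{j_1}\cdots\beta_{j_s}$. Hence
$\phi\mapsto F_\phi$ is an isomorphism
\[
(A_r\otimes B_s)^*\cong\Lambda(r,n)\otimes\Lambda(s,m),
\]
and it takes the dual of the weight $w$ subspace to the weight $w$ subspace. If
$rs=0$, then $I_{r,s}=0$ and the proposition follows from \eqref{eq_box}.

Let $r,s\ge1$. The space $I_{r,s}$ is spanned by the coefficients of
\[
\alpha(z)\beta(z)\cdot\alpha(x_2)\cdots\alpha(x_r)\,\beta(y_2)\cdots\beta(y_s).
\]
So $\phi$ kills $I_{r,s}$ if and only if $F_\phi$ vanishes at $x_1=y_1$. By
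symmetry and unique factorization, this says that $F_\phi$ is divisible by
\[
\Delta=\prod_{i=1}^r\prod_{j=1}^s(x_i-y_j).
\]
The polynomial $\Delta$ is symmetric in each group of variables, and has degree
$s$ in each $x_i$ and degree $r$ in each $y_j$. Therefore
\begin{equation}\label{eq_dual}
Q_{r,s}^*\ \cong\ \Delta\cdot\bigl(\Lambda(r,n-s)\otimes\Lambda(s,m-r)\bigr).
\end{equation}
Multiplication by $\Delta$ raises the total degree $e$ by $rs$. It thus
preserves weights, since
\[
2(e+rs)-rn-sm=2e-r(n-s)-s(m-r).
\]
Now apply \eqref{eq_box} to the two factors in \eqref{eq_dual}.
\end{proof}

\subsection{A free module}

Fix integers $c,b$ with $-m\le c-b\le n$. Via \eqref{eq_gamma}, the spaces
\[
M_t=A_{t-c}\otimes B_{t-b}
\]
form a graded $C$-module $M$, which is zero in degrees $t<\max(b,c)$. For each
$k$ choose a weight-graded complement $W_k$ to $I_{k-c,k-b}=C_1M_{k-1}$ in
$M_k$, and let $W=\bigoplus_kW_k$. Proposition~\ref{prop_generators} gives
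\begin{equation}\label{eq_W}
\ch W_k=\bbinom{n-c+b}{k-c}\bbinom{m-b+c}{k-b}
\end{equation}
for $k\ge\max(b,c)$, and for smaller $k$ both sides vanish.

\begin{prop}\label{prop_free}
The multiplication map $\pi:C\otimes W\to M$ is an isomorphism of $C$-modules
that preserves degrees and weights.
\end{prop}

\begin{proof}
Since $M_k=W_k+C_1M_{k-1}$, induction on $k$ shows that $\pi$ is onto. Setting
$q=1$ in \eqref{eq_W} and using Vandermonde's convolution, we get
\[
\dim W=\sum_k\binom{n-c+b}{k-c}\binom{m-b+c}{m-(k-c)}=\binom{N}{m}.
\]
As $t\to\infty$, it follows that
\[
\dim(C\otimes W)_t\ \sim\ \binom Nm\frac{t^N}{N!}
\ =\ \frac{t^n}{n!}\cdot\frac{t^m}{m!}\ \sim\ \dim M_t,
\]
and so $\dim(\ker\pi)_t=o(t^N)$. A nonzero element of degree $k$ in the free
module $C\otimes W$ generates a submodule whose dimension in degree $t$ is
$\dim C_{t-k}\sim t^N/N!$. Hence no such element lies in $\ker\pi$.
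\end{proof}

\begin{example}
Take $n=m=2$ and $c=b=0$. By \eqref{eq_dual}, the duals of $W_0$, $W_1$, $W_2$
have bases
\[
\{1\},\qquad (x_1-y_1)\cdot\{1,\ x_1,\ y_1,\ x_1y_1\},\qquad
\Bigl\{\prod_{i,j=1}^2(x_i-y_j)\Bigr\}.
\]
They account for the three terms of the relation
$K_{0,2}^2=K_{0,4}+[2]^2K_{1,4}+K_{2,4}$.
\end{example}

\section{Equivariant coherent sheaves on projective spaces}
\label{sec_sheaves}

We have $\PP^n=\Proj A$, $\PP^m=\Proj B$ and $\PP^N=\Proj C$. The weights of the
variables define the $G$-actions and the linearizations of the bundles
$\mcO(t)$. The equivariant map $f=f_{n,m}$ is given by \eqref{eq_gamma}, so
$f^*\mcO(1)\cong\mcO(1)\boxtimes\mcO(1)$ equivariantly.

The map $f$ is projective, and it has finite fibers because a nonzero form has
finitely many factors up to scalars. Hence $f$ is finite and $f_*$ is exact. The
product in Theorem~\ref{thm_main} is
\[
[\mcF]\cdot[\mcF']=[f_*(\mcF\boxtimes\mcF')],
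\]
and $q$ acts by tensoring with the one-dimensional representation of weight one.
This product is associative and commutative because multiplication of forms is,
and its unit is $[\mcO_{\PP^0}]$.

\begin{thm}\label{thm_pushforward}
For integers $c,b$ with $-m\le c-b\le n$ there is a $G$-equivariant isomorphism
\[
f_*\bigl(\mcO_{\PP^n}(-c)\boxtimes\mcO_{\PP^m}(-b)\bigr)\ \cong\
\bigoplus_kW_k\otimes\mcO_{\PP^{n+m}}(-k),
\]
where the representations $W_k$ have the characters \eqref{eq_W}.
\end{thm}

This is~\cite[Theorem 4.4]{Kh1}, whose $i$, $j$ and summation index are our
$-c$, $-b$ and $m+c-k$.

\begin{proof}
Call the left-hand side $\mcE$. By the projection formula,
\[
H^0(\PP^N,\mcE(t))
=H^0\bigl(\PP^n\times\PP^m,\mcO(t-c)\boxtimes\mcO(t-b)\bigr)=M_t
\qquad(t\ge\max(b,c)),
\]
compatibly with the actions of $C$ and $G$. A coherent sheaf on $\PP^N$ is
canonically the sheaf associated to its graded module of sections, truncated
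below any degree~\cite[Proposition II.5.15 and Exercise II.5.9]{Har}. So $\mcE$
is associated to $M$, and Proposition~\ref{prop_free} applies.
\end{proof}

The additive structure of $K_G(\PP^n)$ is a standard case of the equivariant
projective bundle theorem~\cite{Tho}. We include the argument for completeness.
Put $L_{c,n}=[\mcO_{\PP^n}(-c)]$.

\begin{prop}\label{prop_basis}
The classes $L_{c,n}$ satisfy \eqref{eq_linear}, and $L_{0,n},\dots,L_{n,n}$
form a $\Z[q,q^{-1}]$-basis of $K_G(\PP^n)$.
\end{prop}

\begin{proof}
The Koszul complex of $\alpha_0,\dots,\alpha_n$, twisted by $\mcO(-c)$, is an
exact equivariant complex with terms $\bigwedge^kA_1\otimes\mcO(-c-k)$ for
$0\le k\le n+1$. Subtracting $0,1,\dots,k-1$ from the increasing indices of
$\alpha_{i_1}\wedge\dots\wedge\alpha_{i_k}$ matches the monomial bases of
$\bigwedge^kA_1$ and $\Lambda(k,n+1-k)$ and preserves weights. Thus
$\ch\bigwedge^kA_1=\bbinom{n+1}{k}$, which gives \eqref{eq_linear}.

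An equivariant coherent sheaf comes from a finitely generated $A$-module graded
by degree and weight. By Hilbert's syzygy theorem this module has a finite free
resolution respecting both gradings, so the classes $L_{c,n}$ with $c\in\Z$ span
$K_G(\PP^n)$. The two extreme coefficients in \eqref{eq_linear} are $\pm1$, so
those with $0\le c\le n$ already span.

Finally, the linear functional
$[\mcF]\mapsto\sum_p(-1)^p\ch H^p(\PP^n,\mcF(t))$ takes $L_{c,n}$ to $1$ if
$t=c$, and to $0$ if $0\le t<c\le n$. This triangularity proves independence.
\end{proof}

We can now deduce Theorem~\ref{thm_main}.

\begin{cor}\label{cor_main}
There is an isomorphism of graded $\Z[q,q^{-1}]$-algebras
$\Phi:R\to\bigoplus_{n\ge0}K_G(\PP^n)$ with $\Phi(K_{c,n})=L_{c,n}$ for all
$n\ge0$ and $c\in\Z$. The elements $K_{c,n}$ with $0\le c\le n$ form a basis
of $R$.
\end{cor}

\begin{proof}
The classes $L_{c,n}$ satisfy \eqref{eq_linear} by Proposition~\ref{prop_basis}.
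In particular, $L_{c,0}=L_{0,0}=1$. They satisfy \eqref{eq_product} by
Theorem~\ref{thm_pushforward}, since $0\le c\le n$ and $0\le b\le m$ imply
$-m\le c-b\le n$. So $\Phi$ is a well-defined homomorphism of graded algebras.

The span of the $K_{c,n}$ with $0\le c\le n$ contains $1$, contains every
generator by \eqref{eq_linear}, and is closed under multiplication by
\eqref{eq_product}. It is therefore all of $R$. By
Proposition~\ref{prop_basis}, $\Phi$ takes this spanning family to a basis,
which proves both claims.
\end{proof}

\begin{remark}
Ignoring weights throughout proves the nonequivariant
statements~\cite[Theorems 1.2 and 3.3]{Kh1}, in which $q=1$.
\end{remark}

\begin{remark}\label{rmk_saal}
Taking characters in degree $t\ge\max(b,c)$ in Proposition~\ref{prop_free} gives
\[
\bbinom{t-c+n}{n}\bbinom{t-b+m}{m}
=\sum_{k\le t}\bbinom{n-c+b}{k-c}\bbinom{m-b+c}{k-b}\bbinom{t-k+n+m}{n+m}.
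\]
This form of the $q$-Pfaff--Saalsch\"utz identity (compare~\cite{GMSW1}) is the
summation taken as an input in~\cite{Kh1}, where it is called the quantum
Chu--Vandermonde identity.
\end{remark}

\end{document}
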